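# Stochastic porous media equations on arbitrary Dirichlet spaces: monotone graphs without transience, and nonlinear noise without spatial regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner, Wu and Xie proved that $dX=L\Psi(X)\,dt+B(X)\,dW$ is well posed for every symmetric sub-Markovian generator $L$, provided $\Psi$ is Lipschitz and $B$ is Lipschitz in the dual of the Dirichlet space. We show that either restriction can be removed when the noise acts pointwise.

First, $\Psi$ may be a maximal monotone graph of polynomial growth, with no transience assumption. This includes the problem on $\mathbb R$ and $\mathbb R^2$ left open by Barbu, Röckner and Russo. Second, for all porous medium and fast diffusion powers, the noise coefficient may be any function that is Lipschitz in the solution and merely measurable in space. Both results come with an $L^1$ comparison principle. A counterexample shows that the first result fails for general non-pointwise noise.

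## 1. Results

### 1.1 Setting

Let $E$ be a standard measurable space with a $\sigma$-finite measure $\mu$. Let $L$ generate a symmetric, strongly continuous, sub-Markovian contraction semigroup on $L^2=L^2(\mu)$, with Dirichlet form $(\mathcal E,\mathcal F)$. Write $|\cdot|_q$ for the $L^q$ norm, $\langle f,g\rangle=\int fg\,d\mu$, $\mathcal E(u)=\mathcal E(u,u)$, and
$$\mathcal E_\nu=\mathcal E+\nu\langle\cdot,\cdot\rangle,\qquad G_\nu=(\nu-L)^{-1},\qquad R_\nu=\nu G_\nu,\qquad \|u\|_{(\nu)}^2=\langle u,G_\nu u\rangle .$$
Thus $\|\cdot\|_{(1)}$ is the norm of $\mathcal F^*$, called $F^*_{1,2}$ in [1]. The operator $L$ is *recurrent* if $G_\nu f\uparrow\infty$ a.e. as $\nu\downarrow0$ for every strictly positive $f\in L^1$. Put $\iota=1$ if $\mu(E)<\infty$ and $\iota=0$ otherwise.

Let $W_1,W_2,\dots$ be independent Brownian motions for a normal filtration. Give $Q_t=\Omega\times(0,t)\times E$ the product measure, and put $Q=Q_T$. We study
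$$dX=L\eta\,dt+\sum_kB_k(t,X)\,dW_k,\qquad \eta\in\Psi(X),\qquad X(0)=x. \tag{1}$$

Throughout, $\Psi$ is a maximal monotone graph in $\mathbb R$ with $0\in\Psi(0)$ and
$$\sup|\Psi(s)|\le C(1+|s|^m).$$
Here $m\ge1$, and we fix a finite $p\ge2m$. We call $\Psi$ *tame* if $\sup|\Psi(s)|\le C(\iota+|s|+|s|^m)$.

The map $B:[0,T]\times\Omega\times L^2\to L^2(E;\ell^2)$ is progressively measurable. We call it *pointwise* if $B(t,u)(\xi)=\sigma(t,\omega,\xi,u(\xi))$ for a measurable $\sigma$ with
$$|\sigma(\cdot,s)-\sigma(\cdot,s')|_{\ell^2}\le C_\sigma|s-s'|,\qquad |\sigma(\cdot,0)|_{\ell^2}\le C_\sigma\iota .$$
We also consider the condition
$$\sum_k\|B_k(t,u)-B_k(t,v)\|_{(\nu)}^2\le C_B\|u-v\|_{(\nu)}^2 . \tag{H$_\nu$}$$

**Definition.** A *solution* of (1) is a progressively measurable pair $(X,\eta)$ with the following properties.

- $X$ has weakly continuous paths in $L^2$, $\mathbb E\sup_t|X(t)|_2^2<\infty$, and $X\in L^p(Q)$.
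- $\eta\in\Psi(X)$ a.e.
- For every $\varphi\in\mathcal D:=\{\varphi\in D(L):\varphi,L\varphi\in L^1\}$, almost surely for all $t$,
$$\langle X(t),\varphi\rangle=\langle x,\varphi\rangle+\int_0^t\langle\eta,L\varphi\rangle\,dt'+\sum_k\int_0^t\langle B_k(X),\varphi\rangle\,dW_k .$$

Note that $\eta\in L^2(Q)+L^\infty(Q)$. Uniqueness always refers to $X$.

If $\Psi$ is tame, then $\eta\in L^2(Q)$. Since $\mathcal D$ is a core for $L$, the Itô formula [9, Thm. 4.2.5] in the Gelfand triple $L^2\subset\mathcal F^*\subset(L^2)^*$ shows that $X$ is continuous in $\mathcal F^*$. Hence $\int_0^\cdot\eta$ is continuous in $\mathcal F$, and $X$ is a strong solution in the sense of [1].

### 1.2 Previous results

- Röckner, Wu and Xie [1, Thm. 3.1] proved well-posedness for every $L$ and every $x\in L^2$. They assume that $\Psi$ is **Lipschitz** and that $B$ has linear growth and satisfies (H$_1$).

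- The strongest extension I know on general spaces is by the same authors [2]. It treats graphs with $|\Psi(s)|\le C(\iota+|s|^m)$. It requires $L$ to be **transient** and to have a suitable square field operator. It also requires (H$_\nu$) **uniformly in $\nu\in(0,1]$**, and $x\in L^2\cap L^{2m}\cap\mathcal F_e^*$, where $\mathcal F_e$ is the extended Dirichlet space. Transience is also assumed in [3, 4].

- For $L=\Delta$ on $\mathbb R^d$ with linear multiplicative noise, Barbu, Röckner and Russo [5] treat graphs of polynomial growth when $d\ge3$. They state that the case $d\le2$ remains open, for lack of a multiplier estimate in the homogeneous norm. That estimate corresponds to the uniform version of (H$_\nu$).

- For $L=\Delta$, nonlinear pointwise noise falls outside (H$_1$) and is treated by doubling of variables. Dareiotis, Gerencsér and Gess [6] cover $\Psi(s)=|s|^{a-1}s$, $a>1$, on the torus. They require $\sigma$ to be Hölder in space with exponent greater than $1/(a\wedge2)$, and they prove uniqueness among entropy solutions. See [7] for fractional Laplacians. This method uses the Euclidean structure.

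### 1.3 New results

Say that $\Psi$ is *power-like* if it is single-valued and there are $\alpha,\beta\ge0$, $\gamma\in(0,1]$ and $c_0>0$ such that, with $M=|s|\vee|s'|$,
$$c_0\min(M^\alpha,M^{-\beta})\,|s-s'|\le|\Psi(s)-\Psi(s')|\le C(1+M)^m|s-s'|^\gamma. \tag{2}$$
If $\alpha>0$, we also require $|\Psi(s)-\Psi(s')|\le CM^\alpha|s-s'|$ for $M\le1$. If $\beta>0$, we take $p>2+\beta/\gamma$.

**Theorem 1.** *Let $B$ be pointwise. Suppose that $\Psi(0)=\{0\}$, or $\mu(E)<\infty$, or $L$ is recurrent. Assume one of the following:*

*(a) $B$ satisfies* (H$_1$)*;*

*(b) $\Psi$ is power-like.*

*Then for every $x\in L^1\cap L^p$ there is a unique solution with $X\in L^1(Q)$. Solutions $X,Y$ with initial values $x,y$ satisfy*
$$\mathbb E\,|(X(t)-Y(t))^+|_1\le|(x-y)^+|_1,\qquad t\in[0,T]. \tag{3}$$
*If (a) holds and $\Psi$ is tame, the same is true for all $x,y\in L^2\cap L^p$, without the requirement $X\in L^1(Q)$.*

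**Corollary 2.**

*(i) Let $d\in\{1,2\}$ and $\sum_k\|e_k\|^2_{W^{1,\infty}(\mathbb R^d)}<\infty$. Then*
$$dX\in\Delta\Psi(X)\,dt+\sum_ke_kX\,dW_k$$
*is well posed for $x\in L^1\cap L^{2m}$, for every maximal monotone $\Psi$ of polynomial growth with $0\in\Psi(0)$.*

*(ii) Let $\Psi(s)=|s|^{a-1}s$ with $a>0$. Then (1) is well posed for every $L$, every pointwise $B$, and every $x\in L^1\cap L^p$. Here $p=2a$ if $a\ge1$, and $p>1+1/a$ if $a<1$.*

In (i), $\Delta$ is recurrent and the $e_k$ are multipliers on $H^{-1}$. In (ii), take $(\alpha,\beta,\gamma)=(a-1,0,1)$ or $(0,1-a,a)$.

For noise that is not pointwise we have the following.

**Theorem 3.** *Let $\Psi$ be tame, and suppose $|B(t,u)|_{L^q(E;\ell^2)}\le C(1+|u|_q)$ for $q=2,p$. Assume either* (H$_\nu$) *uniformly in $\nu\in(0,1]$, or* (H$_1$) *with $\Psi$ Lipschitz. Then (1) has a unique solution for each $x\in L^2\cap L^p$.*

The second alternative recovers the $L^2$ assertion of [1]. The first removes transience, the square field hypothesis and the condition $x\in\mathcal F_e^*$ from [2], with $\mathcal F^*$ as the state space. The next theorem shows that (H$_1$) alone does not suffice beyond the Lipschitz case.

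**Theorem 4.** *Let $\Psi(s)=\sqrt{(s-1)^+}$. There are a finite measure space, a bounded $L$, a bounded $x$, and a uniformly bounded $B$ satisfying* (H$_1$) *and $B(t,0)=0$, for which (1) has two different solutions.*

**Scope.** The condition on $\Psi(0)$ in Theorem 1 cannot simply be dropped. On $\mathbb R^3$ take $L=\Delta$, $\Psi=\operatorname{sign}$, $B=0$ and $x=1_{\{|\xi|<1\}}$. Put $R(t)=\sqrt{1-2t}$. Then $(x,1)$ and $(1_{\{|\xi|<R(t)\}},\,1\wedge R(t)/|\xi|)$ are both solutions for $t<1/2$. We do not treat distributional initial data, which [1] allows for coercive $\Psi$. Nor do we treat coefficients that are only Hölder in the solution, as [6] does.

**Method.** We measure $X-Y$ by the value of a double obstacle problem, which interpolates between $\mathcal F^*$ and $L^1$. The Lewy–Stampacchia inequality gives the drift a sign, and the Itô correction sees the noise only where the obstacles exert no force. Letting a resolvent parameter tend to zero goes back to Brezis and Crandall [10]. Averaging over scales is in the spirit of Yamada and Watanabe [11].

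## 2. Approximation

We work in one of two settings.

- In the *$L^1$ setting* (the main assertion of Theorem 1), initial values lie in $L^1\cap L^p$. We put $\mathcal X=L^1(Q)\cap L^2(Q)$ and $\mathcal Y=L^2(Q)+L^\infty(Q)$.
- In the *tame setting* (the last sentence of Theorem 1, and Theorem 3), initial values lie in $L^2\cap L^p$. We put $\mathcal X=\mathcal Y=L^2(Q)$.

In both settings $\mathcal Y$ is the dual of $\mathcal X$.

The operator $R_n$ is given by a symmetric sub-Markov kernel [8, Lemma 5.1], and $R_n\to1$ strongly on $L^1$ and $L^2$. Put $L_n=LR_n=n(R_n-1)$. Adjoin a cemetery point $\partial$ at which all functions vanish, and write $[f]=f(\xi')-f(\xi)$. There is then a kernel $j_n$ such that
$$L_nf(\xi)=\int[f]\,j_n(\xi,d\xi'),\qquad \mathcal E^n(f,g):=-\langle L_nf,g\rangle=\int[f][g]\,d\pi_n .$$
Here $\pi_n=\frac12\mu\otimes j_n$ on $E\times E$, and $\pi_n=\mu\otimes j_n$ on $E\times\{\partial\}$. The spectral theorem gives
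$$n|(1-R_n)f|_2^2\le\mathcal E^n(f)\le\mathcal E(f).$$

Let $\Psi_n$ be the Yosida approximation of $\Psi$ with parameter $n^{-1/2}$. Consider
$$dY_n=(L_n-n^{-1/4})\zeta_n\,dt+\Gamma_n\,dW,\qquad \zeta_n=\Psi_n(Y_n),\qquad Y_n(0)=y. \tag{4}$$
We take $\Gamma_n=B(Y_n)$ for Theorem 1 and $\Gamma_n=R_nB(Y_n)$ for Theorem 3. The coefficients are Lipschitz on $L^2$, so (4) has a unique solution. Put $\tilde Y_n=Y_n-n^{-1/2}\zeta_n$. Then $\zeta_n\in\Psi(\tilde Y_n)$ and $|\tilde Y_n|\le|Y_n|$.

Let $\Phi\in C^2(\mathbb R)$ be convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ bounded. Applying the scalar Itô formula for a.e. $\xi$ and integrating gives
$$\mathbb E\!\int\!\Phi(Y_n(t))\,d\mu+\mathbb E\!\int_0^t\!\mathcal E^n(\zeta_n,\Phi'(Y_n))+n^{-1/4}\!\int_{Q_t}\!\zeta_n\Phi'(Y_n)=\int\!\Phi(y)\,d\mu+\frac12\int_{Q_t}\!\Phi''(Y_n)|\Gamma_n|^2. \tag{5}$$
All terms on the left are nonnegative.

**Lemma 5.** *The sequence $Y_n$ is bounded in $\mathcal X\cap L^p(Q)$, the sequence $\zeta_n$ is bounded in $\mathcal Y$, and $\sup_n\mathbb E\sup_t|Y_n(t)|_2^2<\infty$. Moreover,*
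$$(1-R_n)\zeta_n\to0\ \text{ in }L^2(Q),\qquad Y_n-\tilde Y_n\to0\ \text{ in }\mathcal X .$$

*Proof.* Itô's formula for $|Y_n|_2^2$, the Burkholder–Davis–Gundy inequality and Gronwall's lemma bound $\mathbb E\sup_t|Y_n|_2^2$ and $\mathbb E\int_0^T\mathcal E^n(\zeta_n,Y_n)$. Since $\Psi_n$ is $n^{1/2}$-Lipschitz,
$$n|(1-R_n)\zeta_n|_2^2\le\mathcal E^n(\zeta_n)\le n^{1/2}\mathcal E^n(\zeta_n,Y_n).$$
This proves the first convergence.

For fixed $n$, the Picard iterates for (4) are bounded in $L^\infty(0,T;L^p(\Omega\times E))$, so $Y_n$ lies in that space. Use (5) with $\Phi''(s)=(|s|\wedge R)^{p-2}$ and let $R\to\infty$. Hölder's and Gronwall's inequalities give a uniform $L^p$ bound. The bound on $\zeta_n$ follows from the growth of $\Psi$. This completes the proof in the tame setting, and also when $\iota=1$.

In the $L^1$ setting with $\iota=0$, we have $|\Gamma_n|\le C|Y_n|$. Take $\Phi(s)=\sqrt{s^2+\varepsilon^2}-\varepsilon$, which satisfies $s^2\Phi''\le2\Phi$. Apply Gronwall's lemma to (5) and let $\varepsilon\to0$. This gives
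$$\sup_t\mathbb E|Y_n(t)|_1+n^{-1/4}\int_Q|\zeta_n|\le C.$$
Since $\zeta_n^2\le C(|\zeta_n|+|Y_n|^{2m})$, it follows that $n^{-1/2}\zeta_n\to0$ in $L^1(Q)$ and in $L^2(Q)$. ∎

Pass to a subsequence along which $Y_n\rightharpoonup Y$ and $\Gamma_n\rightharpoonup\Gamma$ weakly in $L^2$, and $\zeta_n\rightharpoonup\zeta$ weakly-$*$ in $\mathcal Y$. For $\varphi\in\mathcal D$ we have $L_n\varphi\to L\varphi$ in $L^1\cap L^2$. Hence
$$dY=L\zeta\,dt+\Gamma\,dW$$
holds when tested on $\mathcal D$.

The bounds of Lemma 5 pass to the limit by lower semicontinuity. Thus $Y$ has a weakly continuous version, and the equation shows that $Y_n(t)\rightharpoonup Y(t)$ in $L^2(\Omega\times E)$ for every $t$. For existence it remains to prove that $\zeta\in\Psi(Y)$ and $\Gamma=B(Y)$.

**Lemma 6.** *If $(\zeta_l-\zeta_n)(\tilde Y_l-\tilde Y_n)\to0$ locally in measure on $Q$ as $l,n\to\infty$, then $\zeta\in\Psi(Y)$ a.e.*

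*Proof.* On any set of finite measure, $\tilde Y_n^2+\zeta_n^2$ is bounded in $L^1$. By the biting lemma [12], a subsequence is uniformly integrable on subsets $A$ whose complements in that set have arbitrarily small measure. On such an $A$ we have $(\tilde Y_n,\zeta_n)\rightharpoonup(Y,\zeta)$ in $L^2(A)^2$, and
$$\int_A(\zeta_l-\zeta_n)(\tilde Y_l-\tilde Y_n)\to0.$$
For a maximal monotone operator these two facts imply that the limit lies in the graph [13, Lemma 2.3]. ∎

## 3. The obstacle functional

A *weight* is a pair $(\nu,\rho)$ with $0<\nu\le1$ and $\rho=1\wedge G_\nu f_0$, where $f_0\in L^1\cap L^2$ is strictly positive. Then $\rho\in\mathcal F$, $\rho>0$ a.e., and $\nu|\rho|_1\le|f_0|_1$. Moreover $sG_{s+\nu}\rho\le\rho$ for all $s>0$. It follows that
$$\mathcal E_\nu(\rho,v)\ge0\qquad\text{for }0\le v\in\mathcal F. \tag{6}$$

Fix a weight, a number $c\in\{0,1\}$ and $\lambda>0$. Let $\mathcal K=\{\psi\in\mathcal F:-c\rho\le\psi\le\rho\}$. For $z\in L^2$ and bounded measurable $\delta\ge0$, define
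$$F(z,\delta)=\max_{\psi\in\mathcal K}J(\psi),\qquad J(\psi)=\langle z,\psi\rangle-\frac12\int\delta\psi^2\,d\mu-\frac1{2\lambda}\mathcal E_\nu(\psi).$$
By strong concavity there is a unique maximiser $\varphi$. Clearly $0\le F\le\int(z^++cz^-)\rho\,d\mu$.

The next lemma is a Lewy–Stampacchia inequality. Its proof is the classical bounded penalisation argument; see [14].

**Lemma 7.** *We have $\varphi\in D(L)$. With $u=z-\delta\varphi$, there is a measurable $\theta$ with values in $[0,1]$ such that*
$$f:=\lambda^{-1}(\nu-L)\varphi=\theta u. \tag{7}$$
*The function $r=u-f=(1-\theta)u$ is positive only where $\varphi=\rho$, and negative only where $\varphi=-c\rho$.*

*Proof.* The maximiser satisfies
$$\mathcal E_\nu(\varphi,\psi-\varphi)\ge\lambda\langle u,\psi-\varphi\rangle\qquad\text{for all }\psi\in\mathcal K.$$
Put $d(\psi)=\rho-\psi$ on $\{u>0\}$ and $d(\psi)=\psi+c\rho$ elsewhere. For $\varepsilon>0$, solve
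$$(\nu-L)\varphi_\varepsilon=\lambda\theta_\varepsilon u,\qquad \theta_\varepsilon=1\wedge\big(d(\varphi_\varepsilon)^+/\varepsilon\big).$$
The right side is nonincreasing in $\varphi_\varepsilon$ and bounded in modulus by $\lambda|u|$. A solution is therefore obtained by minimising a coercive convex functional on $\mathcal F$.

The right side is nonpositive where $\varphi_\varepsilon>\rho$ and nonnegative where $\varphi_\varepsilon<-c\rho$. Test with $(\varphi_\varepsilon-\rho)^+$ and $(\varphi_\varepsilon+c\rho)^-$. Using (6) and $\mathcal E_\nu(v^+)\le\mathcal E_\nu(v,v^+)$, we obtain $\varphi_\varepsilon\in\mathcal K$. The variational inequality with $\psi=\varphi_\varepsilon$ now gives
$$\lambda^{-1}\mathcal E_\nu(\varphi_\varepsilon-\varphi)\le\langle(1-\theta_\varepsilon)u,\varphi-\varphi_\varepsilon\rangle\le\int(1-\theta_\varepsilon)|u|\,d(\varphi_\varepsilon)\le\int|u|(\varepsilon\wedge2\rho)\to0 .$$
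Any weak-$*$ limit $\theta$ of $\theta_\varepsilon$ therefore satisfies (7) and $\int(1-\theta)|u|\,d(\varphi)=0$. ∎

We set $\theta=1$ where $u=0$, and put $O=\{r=0\}$. Thus $1_O\le\theta$. For $\varphi+v\in\mathcal K$, Lemma 7 gives $rv=-|r||v|$, so
$$J(\varphi)-J(\varphi+v)=\int|r||v|+\frac12\int\delta v^2+\frac{\mathcal E_\nu(v)}{2\lambda}. \tag{8}$$
Taking $v=-\varphi$ gives
$$F\ge\int|r||\varphi|+\frac{\mathcal E_\nu(\varphi)}{2\lambda}. \tag{9}$$

The functional $F$ is not $C^2$, but it satisfies an Itô inequality. Let $h\in C_b^2(\mathbb R)$, with either $h\equiv0$ or $\inf h>0$. Define
$$q_y(v)=\lambda\|v\|_{(\nu)}^2\quad\text{if }h\equiv0,\qquad q_y(v)=\int\frac{v^2}{h(y)}\,d\mu\quad\text{if }\inf h>0 .$$

**Lemma 8.** *Let $Z,Y$ be $L^2$-valued processes with deterministic initial values and*
$$dZ=a\,dt+g\,dW,\qquad dY=b\,dt+\Gamma\,dW$$
*in $L^1(\rho\mu)$. Assume that the coefficients are progressive, with $a\in L^2(Q)+L^\infty(Q)$, $b\in L^2(Q)$ and $g,\Gamma\in L^2(Q;\ell^2)$. Let $F_t,\varphi,O$ correspond to $(Z_t,h(Y_t))$. Let $\hat g\in L^2(Q;\ell^2)$ be progressive and equal to $g-h'(Y)\varphi\Gamma$ on $O$. Then*
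$$\mathbb EF_t\le F_0+\int_{Q_t}\Big(a\varphi-\tfrac12h'(Y)b\varphi^2-\tfrac14h''(Y)|\Gamma|^2\varphi^2\Big)+\frac12\,\mathbb E\int_0^t\sum_kq_Y(\hat g_k).$$

*Proof.* Write $\mathbb F(z,y)=F(z,h(y))$.

*Step 1: expansion.* Fix $z,y\in L^2$. For $z',y'\in L^2$ put $\Delta=h(y+y')-h(y)$. By (8),
$$\mathbb F(z+z',y+y')-\mathbb F(z,y)=\langle z',\varphi\rangle-\tfrac12\langle\Delta,\varphi^2\rangle+S,$$
where
$$S=\sup_{\varphi+v\in\mathcal K}\Big\{\langle z'-\Delta\varphi,v\rangle-\int|r||v|-\frac12\int h(y+y')v^2-\frac{\mathcal E_\nu(v)}{2\lambda}\Big\}.$$
We have $0\le S\le\frac{\lambda}{2\nu}|z'-\Delta\varphi|_2^2$. Hence the first-order remainder
$$\operatorname{Rem}(z',y')=S-\tfrac12\langle\Delta-h'(y)y',\varphi^2\rangle$$
is bounded in modulus by $C(|z'|_2^2+|y'|_2^2)$, uniformly in $(z,y)$. Consequently $\mathbb F$ has a Lipschitz gradient on $L^2\times L^2$, namely $(\varphi,-\frac12h'(y)\varphi^2)$.

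Let $\hat z\in L^2$ equal $z'-h'(y)\varphi y'$ on $O$. We claim that
$$\limsup_{\varepsilon\downarrow0}\varepsilon^{-2}\operatorname{Rem}(\varepsilon z',\varepsilon y')\le\tfrac12q_y(\hat z)-\tfrac14\int h''(y)y'^2\varphi^2 . \tag{10}$$
Let $\Delta_\varepsilon,S_\varepsilon$ correspond to $(\varepsilon z',\varepsilon y')$. By dominated convergence,
$$e_\varepsilon:=\big(|z'-\varepsilon^{-1}\Delta_\varepsilon\varphi-\hat z|-\varepsilon^{-1}|r|\big)^+\to0\quad\text{in }L^2 .$$
Replacing $v$ by $\varepsilon v$ gives
$$\varepsilon^{-2}S_\varepsilon\le\sup_{v\in\mathcal F}\Big\{\langle\hat z,v\rangle+|e_\varepsilon|_2|v|_2-\frac12\int h(y+\varepsilon y')v^2-\frac{\mathcal E_\nu(v)}{2\lambda}\Big\}.$$
Only $v$ in a fixed ball of $L^2$ matter in this supremum. It is therefore at most $\frac12q_{y+\varepsilon y'}(\hat z)+o(1)$. Taylor's formula and dominated convergence give (10).

*Step 2: the time derivative.* The map $\mathbb F$ is Lipschitz for the norm of $L^1(\rho\mu)^2$. By (8), $\varphi\in L^2$ depends continuously on $(z,y)$ for this norm. So $t\mapsto\varphi_t$ is continuous in $L^2$.

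Let $A$, $z'$ and $y'$ be the increments of $\int a\,dt$, $\int g\,dW$ and $Y$ over $[t,t+\tau]$. Using $\varphi_{t+\tau}$ as a competitor,
$$-\langle|A|,\rho\rangle\le F_{t+\tau}-\mathbb F(Z_t+z',Y_t+y')\le\langle A,\varphi_{t+\tau}\rangle .$$
Also,
$$\mathbb E\,\mathbb F(Z_t+z',Y_t+y')-\mathbb EF_t=-\tfrac12\mathbb E\Big\langle h'(Y_t)\varphi_t^2,\int_t^{t+\tau}b\Big\rangle+\mathbb E\operatorname{Rem}(z',y').$$
These relations and the quadratic bound on $\operatorname{Rem}$ show that $t\mapsto\mathbb EF_t$ is absolutely continuous.

Let $t$ be a common Lebesgue point of the four coefficients. Then $\tau^{-1}\mathbb E\langle A,\varphi_{t+\tau}\rangle\to\mathbb E\langle a_t,\varphi_t\rangle$. Moreover,
$$\tau^{-1/2}(z',y')=(g_t\cdot\mathcal N,\ \Gamma_t\cdot\mathcal N)+o(1)\quad\text{in }L^2(\Omega;L^2\times L^2),$$
where $\mathcal N=\tau^{-1/2}(W_{t+\tau}-W_t)$ is a standard Gaussian sequence independent of the past. Since the gradient of $\mathbb F$ is Lipschitz, the $o(1)$ term does not affect $\limsup\tau^{-1}\mathbb E\operatorname{Rem}$.

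Now apply the reverse Fatou lemma and (10), with $\hat z=\hat g_t\cdot\mathcal N$. This bounds the derivative of $\mathbb EF_t$ by the asserted integrand for a.e. $t$. ∎

## 4. The comparison estimate

In this section and the next, assume the hypotheses of Theorem 1. We compare $Y_n$ with a *comparison sequence* $(U_n,\tilde U_n,\eta_n)$ of one of two types. In both, $l=l(n)\ge n$.

- **Type A.** $(U_n,\tilde U_n,\eta_n)=(Y_l,\tilde Y_l,\zeta_l)$, with $l(n)$ arbitrary. Here we put $x=y$.
- **Type B.** $(U_n,\tilde U_n,\eta_n)=(R_lX,X,\eta)$, where $(X,\eta)$ is a solution with initial value $x$ and $X\in\mathcal X$. We choose $l(n)$ so large that $\int_Q|R_l\eta-\eta||Y_n|\le1/n$.

The choice in type B is possible because
$$\int_Q|R_l\eta-\eta||u|\to0\qquad(\eta\in\mathcal Y,\ u\in\mathcal X). \tag{11}$$
For the $L^2$ part of $\eta$ this is clear. For bounded $\eta$ and $\mu(A)<\infty$, we have $R_l(\eta1_A)\to\eta1_A$ in $L^2$, and
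$$\int_A|R_l(\eta1_{A^c})|\le|\eta|_\infty\langle R_l1_A,1_{A^c}\rangle\to0.$$
Dominated convergence then gives (11).

In type B, testing the equation with $R_l\psi$ for $\psi\in L^1\cap L^2$ shows that $dU_n=L_l\eta\,dt+R_lB(X)\,dW$.

Suppressing $n$, put
$$Z=U_n-Y_n,\qquad z=\tilde U_n-\tilde Y_n,\qquad w=\eta_n-\zeta_n,\qquad M=|\tilde U_n|\vee|\tilde Y_n| .$$
For both types:

- $wz\ge0$, and $Z-z\to0$ in $\mathcal X$;
- $w$ is bounded in $\mathcal Y$, and $M$ is bounded in $\mathcal X\cap L^p(Q)$;
- the noise coefficient of $Z$ is $g=B(U_n)-B(Y_n)+g^0_n$, where $g^0_n\to0$ in $L^2(Q;\ell^2)$.

**Proposition 9.** *Fix $c\in\{0,1\}$, a weight and a comparison sequence. Put*
$$\Lambda=\sup_n\nu\int_Q|w|\rho,\qquad I_0=\int\big((x-y)^++c(x-y)^-\big)\rho\,d\mu .$$
*For every $\kappa\in(0,1)$ there are finitely many pairs $(\lambda_j,h_j)$, with $\lambda_j\ge1/\kappa$ and $0\le h_j\le\kappa$, such that for all $t$*
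$$\limsup_{n\to\infty}\ \operatorname{avg}_j\Big(\mathbb EF^j_t+\frac{\lambda_j}4\int_{Q_t}\theta_jwz\Big)\le I_0+\Lambda+\kappa .$$
*Here $F_t^j$ and $\theta_j$ correspond to $(Z_t,h_j(Y_n(t)))$ and $\lambda_j$, and $\operatorname{avg}$ is the arithmetic mean. In case (a), $h_j=0$.*

*Proof.* We use $\lambda_j=2^j$ for $J\le j<2J$, with $J$ large. The symbol $o(1)$ refers to $n\to\infty$ with all other parameters fixed. Note that $F_0\le I_0+o(1)$.

**Step 1: the drift of $Z$.** By (7), $|L\varphi|\le\lambda|Z|+C\rho$, so $L\varphi$ is bounded in $\mathcal X$. The killing terms in (4) contribute at most $Cn^{-1/4}$, since $|\varphi|\le\rho$. Therefore
$$\int_{Q_t}a\varphi=\int_{Q_t}(R_l\eta_n-R_n\zeta_n)L\varphi+o(1)=\int_{Q_t}wL\varphi+o(1).$$
The last equality uses Lemma 5. In type B it also uses (11), the choice of $l(n)$, and $R_lX\to X$ in $\mathcal X$.

Insert (7) and replace $Z$ by $z$. With $\delta=h(Y_n)$, we obtain
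$$\int_{Q_t}a\varphi\le\Lambda-\lambda\int_{Q_t}\theta wz+\lambda\int_{Q_t}\theta\delta|w|\rho+o(1). \tag{12}$$

**Step 2: case (a).** Take $h=0$. Then $Z=f+r$, so $U_n=Y_n+f$ on $O$. Because $B$ is pointwise, we may use
$$\hat g=B(Y_n+f)-B(Y_n)+g_n^0$$
in Lemma 8. By (H$_1$) and $\|\cdot\|_{(1)}^2\le\|\cdot\|_{(\nu)}^2\le\nu^{-1}\|\cdot\|_{(1)}^2$, the Itô correction is at most
$$\frac{C_B}\nu\,\mathbb E\int_0^T\lambda\|f\|_{(\nu)}^2+o(1)=\frac{C_B}\nu\,\mathbb E\int_0^T\frac{\mathcal E_\nu(\varphi)}\lambda+o(1).$$
Use the maximiser $\varphi_j$ for $\lambda_j$ as a competitor for $\lambda_{j+1}=2\lambda_j$. This gives
$$\mathcal E_\nu(\varphi_j)/\lambda_j\le4(F^{j+1}-F^j).$$
The sum over $j$ telescopes. Thus the averaged Itô correction is at most
$$\frac{4C_B}{\nu J}\int_Q|Z|\rho+o(1).$$
Together with (12), this proves the proposition in case (a) for large $J$.

**Step 3: choice of $h$ in case (b).** Choose $0<\vartheta<\gamma/(1+\gamma)$. If $\beta>0$, require also that $(1-\vartheta)\beta<\vartheta(p-2)$, which is possible because $p>2+\beta/\gamma$. Put
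$$h=\delta_0+h^*,\qquad\delta_0=\lambda^{\vartheta-1}.$$
If $\alpha=0$, take $h^*=0$ and go to Step 5.

Suppose $\alpha>0$. Put $K=2^{2+\alpha/2}C_\sigma^2/c_0$ and fix $0<\varepsilon\le\min(1,1/(4K))$. Define $A>0$ by
$$\varepsilon\lambda A^{\alpha+1+\iota}=1,$$
and take $\lambda$ so large that $A\le1/4$. Let $\chi$ be smooth with $1_{[-1/4,1/4]}\le\chi\le1_{[-1/2,1/2]}$. Set
$$N(s)=(s^2+A^2)^{1/2},\qquad h^*=K\lambda^{-1}\chi^2N^{-\alpha}.$$
Then $h^*\le K\varepsilon A^{1+\iota}\le A/4$. In the rest of the proof, constants do not depend on $n,\lambda,\varepsilon$.

The derivatives of $h$ vanish outside $[-1/2,1/2]$. On that interval,
$$|h'|\le C\lambda^{-1}\chi N^{-\alpha-1},\qquad |h''|\le C\lambda^{-1}N^{-\alpha-2},\qquad \Psi_n'\le CN^\alpha .$$
The last bound holds because $\Psi_n$ is $\Psi$ composed with a contraction that fixes $0$. Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''=C_1\lambda^{-1}N^{-\alpha-2}$. For a large constant $C_1$,
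$$|h''|+h'^2/h+\lambda h'^2\Psi_n'\le\Phi''\le C_1\varepsilon A^{1+\iota}N^{-2}. \tag{13}$$

If $\iota=1$, then $\Phi''\le C\varepsilon$. If $\iota=0$, then $\Phi(s)+s^2\Phi''(s)\le C\varepsilon|s|$ and $|\Gamma_n|\le C|Y_n|$. Put $D=\mathcal E^n(\zeta_n,\Phi'(Y_n))$. In both cases, (5) and Lemma 5 give
$$\mathbb E\int_0^TD+\int_Q\Phi''(Y_n)|\Gamma_n|^2\le C\varepsilon . \tag{14}$$

**Step 4: terms containing derivatives of $h$.** Put $V(s)=\int_0^sh'\Psi_n'$. By (13) and the Cauchy–Schwarz inequality,
$$\big|[V(Y_n)]-h'(Y_n(\xi))[\zeta_n]\big|\le[\Phi'(Y_n)][\zeta_n],\qquad [V(Y_n)]^2\le\lambda^{-1}[\Phi'(Y_n)][\zeta_n].$$
Integrating these inequalities gives
$$|L_nV(Y_n)-h'(Y_n)L_n\zeta_n|_1\le2D,\qquad \mathcal E^n(V(Y_n))\le D/\lambda .$$
Since $|\varphi|\le1$, (9) gives $\mathcal E^n(\varphi^2)\le4\mathcal E(\varphi)\le8\lambda|Z|_1$. Therefore
$$\tfrac12\big|\langle h'(Y_n)L_n\zeta_n,\varphi^2\rangle\big|\le D+(2D|Z|_1)^{1/2}.$$
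The killing term again contributes $o(1)$. By (13) and (14), the $h'$ and $h''$ terms in Lemma 8, together with $\int_Qh'(Y_n)^2|\Gamma_n|^2/h(Y_n)$, total at most $C\sqrt\varepsilon+o(1)$.

**Step 5: the remaining terms.** Use $\hat g=1_O(g-h'(Y_n)\varphi\Gamma_n)$. Then
$$\frac{|\hat g|^2}{2h}\le\theta\frac{|g|^2}h+\frac{h'^2}h|\Gamma_n|^2.$$
At a cost $o(1)$ we may bound $|g|^2$ by $C_\sigma^2z^2$. At the same cost we may replace $h(Y_n)$ by $\delta:=h(\tilde Y_n)$, here and in (12). Indeed, $h$ is constant outside $[-1/2,1/2]$, so the two differ uniformly by $O(n^{-1/2})$.

Lemma 8, (12) and Step 4 now give
$$\mathbb EF_t+\frac\lambda4\int_{Q_t}\theta wz\le I_0+\Lambda+C\sqrt\varepsilon+\int_Q(T_1+T_2)+o(1), \tag{15}$$
where
$$T_1=\Big(\frac{C_\sigma^2z^2}\delta-\frac\lambda4wz\Big)^+,\qquad T_2=\lambda\delta|w|\rho\,1_{\{|z|\le2\delta\}} .$$
When $\alpha=0$, all terms involving $\varepsilon$ or $A$ are absent, here and below.

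*The term $T_2$.* Where $\delta\le2\delta_0$, (2) gives
$$T_2\le C\lambda^{\vartheta(1+\gamma)-\gamma}(1+M)^m\rho .$$
Elsewhere $\delta\le2h^*(\tilde Y_n)$. If $T_2\ne0$ there, then $|\tilde Y_n|\le1/2$ and $|z|\le A$. It follows that $|w|\le CN(\tilde Y_n)^\alpha A$, and hence $T_2\le CA\rho$. Thus $\int_QT_2\to0$ as $\lambda\to\infty$, uniformly in $n$.

*The term $T_1$.* By (2), $T_1=0$ wherever
$$c_0\lambda\delta\min(M^\alpha,M^{-\beta})\ge4C_\sigma^2 .$$
We always have $\lambda\delta\ge\lambda^\vartheta$. For large $\lambda$, consider four regions.

- On $\{1/4\le M\le1\}$ we have $T_1=0$. If $\alpha=0$, this holds on all of $\{M\le1\}$.
- On $\{M>1\}$ we have $T_1=0$ unless $M^\beta\ge\lambda^\vartheta/C$. This requires $\beta>0$, and then $T_1\le C\lambda^{1-\vartheta-\vartheta(p-2)/\beta}M^p$. The exponent of $\lambda$ is negative.
- On $\{A\le M\le1/4\}$ we have $\lambda\delta\ge K2^{-\alpha/2}M^{-\alpha}$. So $T_1=0$ by the choice of $K$.
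- On $\{M<A\}$ we have $\delta\ge\varepsilon A^{1+\iota}/C$. So $T_1\le C\varepsilon^{-1}A^{-1-\iota}z^21_{\{|z|\le2A\}}$.

The numbers $A_j$ corresponding to $\lambda_j=2^j$ form a geometric sequence. Hence
$$\sum_jA_j^{-1-\iota}z^21_{\{|z|\le2A_j\}}\le C|z|^{1-\iota}.$$
The right side is bounded in $L^1(Q)$ for either value of $\iota$. The last region therefore contributes at most $C/(\varepsilon J)$ to the average of (15). Choose first $\varepsilon$ small and then $J$ large. ∎

It remains to make $\Lambda$ small.

**Lemma 10.** *There are weights $(\nu_i,\rho_i)$ with $\rho_i\to1$ a.e. such that, for every comparison sequence, the corresponding numbers $\Lambda_i$ tend to $0$.*

*Proof.* Put $\psi(s)=2\sup|\Psi([-s,s])|$. For each $s>0$ we have $|w|\le\psi(s)+C_sM^m$, and $M^m$ is bounded in $L^2(Q)$. Since $\rho\le1$,
$$\Lambda\le T\psi(s)\,\nu|\rho|_1+CC_s\,\nu|\rho|_1^{1/2}.$$
Recall that $\nu|\rho|_1\le|f_0|_1$. Fix a strictly positive $f_*\in L^1\cap L^2$.

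If $\Psi(0)=\{0\}$, then $\psi(s)\to0$ as $s\to0$. Take $f_0=if_*$, so that $\rho_i\ge1\wedge iG_1f_*\to1$. Choose $s_i$ with $i\psi(s_i)\to0$, and then $\nu_i$ with $i\nu_iC_{s_i}^2\to0$.

If $\mu(E)<\infty$, take the same $f_0$, with $s=1$ and $\nu_i\to0$. Here $|\rho_i|_1\le\mu(E)$.

If $L$ is recurrent, take $f_0=f_*/i$ and $s=1$. By recurrence we can choose $\nu_i$ so small that $\int(1-\rho_i)f_*\le2^{-i}$. ∎

## 5. Proof of Theorem 1

Put $\rho_*=\inf_i\rho_i$. Each $\rho_i$ is positive and $\rho_i\to1$, so $\rho_*>0$ a.e. Also $G_2\rho_*\le\rho_*$, since this inequality holds for each $\rho_i$.

**Identification of $\zeta$.** Use a comparison sequence of type A, with $c=1$. Then $I_0=0$. By Lemma 7 and (9), $\int|r|\rho\le F$. Since $(1-\theta)|Z|\le|r|+\kappa$,
$$(1\wedge|w|)|z|\rho\le\theta wz+|r|\rho+\kappa\rho+|Z-z|\rho .$$
Integrate over $Q$, average over $j$, and apply Proposition 9. The reverse Fatou lemma applies in $t$, because $\mathbb EF_t\le|\rho|_2\,\mathbb E|Z_t|_2$ is bounded. Let $\kappa\to0$, and then use Lemma 10. We obtain
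$$\int_Q(1\wedge|w|)|z|\rho_*\to0. \tag{16}$$
The sequence $l(n)\ge n$ was arbitrary, and $w$ is bounded in $\mathcal Y$. Hence the hypothesis of Lemma 6 holds, and $\zeta\in\Psi(Y)$.

**Identification of $\Gamma$ in case (b).** Here $\Psi$ is continuous and strictly increasing, and $M$ is bounded in $L^2(Q)$. So (16) shows that $\tilde Y_n$ is Cauchy locally in measure. Thus $Y_n\to Y$ and $B(Y_n)\to B(Y)$ locally in measure. Therefore $\Gamma=B(Y)$.

**Identification of $\Gamma$ in case (a).** For $u\in L^2$ put
$$|||u|||=\inf\Big\{\|f\|_{(1)}+\int|r|\rho_*\ :\ u=f+r,\ f,r\in L^2\Big\}.$$
This is a continuous seminorm on $L^2$. It is a norm, because $\int|G_2u|\rho_*\le C|||u|||$.

Each $B_k$ is Lipschitz for this norm. To see this, write
$$B_k(v+f+r)-B_k(v)=\big(B_k(v+f)-B_k(v)\big)+\big(B_k(v+f+r)-B_k(v+f)\big).$$
Apply (H$_1$) to the first difference and the pointwise Lipschitz bound to the second.

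The decomposition $Z=f+r$ and (9) give $|||Z|||\le(2F/\lambda)^{1/2}+F$. Proposition 9 and Lemma 10 therefore yield $\mathbb E\int_0^T|||Y_l-Y_n|||\to0$. By weak lower semicontinuity, $\mathbb E\int_0^T|||Y-Y_n|||\to0$. A second application of lower semicontinuity gives
$$\mathbb E\int_0^T|||\Gamma_k-B_k(Y)|||\le\liminf_n\mathbb E\int_0^T|||B_k(Y_n)-B_k(Y)|||=0 .$$

Thus $(Y,\zeta)$ is a solution with $Y\in\mathcal X$ in both cases.

**Uniqueness and comparison.** Let $X\in\mathcal X$ be any solution with initial value $x$, and use a comparison sequence of type B. Let $v$ be a simple $\mathcal F$-valued random variable with $-c\le v\le1$. Since $\mathcal F\cap L^\infty$ is an algebra, $\rho v\in\mathcal K$. Hence
$$\langle Z_t,\rho v\rangle\le F_t^j+C(\rho,v)\,\kappa .$$
We know that $Z_t\rightharpoonup X(t)-Y(t)$ in $L^2(\Omega\times E)$. Proposition 9, with $\kappa\to0$, gives
$$\mathbb E\langle X(t)-Y(t),\rho v\rangle\le I_0+\Lambda .$$
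Every measurable $v:\Omega\times E\to[-c,1]$ is an a.e. limit of such simple variables, so the inequality holds for all such $v$. Maximise over $v$, take $\rho=\rho_i$, and let $i\to\infty$. Fatou's lemma gives
$$\mathbb E\int\big((X(t)-Y(t))^++c(X(t)-Y(t))^-\big)\,d\mu\le\int\big((x-y)^++c(x-y)^-\big)\,d\mu .$$
With $c=1$ and $x=y$, this shows that every solution equals the constructed one. With $c=0$ it is (3). ∎

## 6. Proof of Theorem 3

Let $l\ge n$, and put $Z=Y_l-Y_n$, $z=\tilde Y_l-\tilde Y_n$ and $w=\zeta_l-\zeta_n$. The spectral theorem gives
$$LG_\nu=R_\nu-1,\qquad |R_\nu u|_2^2\le\nu\|u\|_{(\nu)}^2,\qquad \|(1-R_n)u\|_{(\nu)}^2\le|u|_2^2/n .$$
By Itô's formula, Lemma 5 and (H$_\nu$), uniformly in $t$,
$$\mathbb E\|Z_t\|_{(\nu)}^2+2\int_{Q_t}wz\le2\int_{Q_t}wR_\nu Z+2C_B\,\mathbb E\int_0^t\|Z\|_{(\nu)}^2+o(1).$$

Under the first alternative, use $2\langle w,R_\nu Z\rangle\le\nu|w|_2^2+\|Z\|_{(\nu)}^2$. Since $w$ is bounded in $L^2(Q)$, Gronwall's lemma gives
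$$\limsup_{l,n\to\infty}\Big(\sup_t\mathbb E\|Z_t\|_{(1)}^2+\int_Qwz\Big)\le C\nu ,$$
with $C$ independent of $\nu$. Hence the left side is zero.

Under the second alternative, take $\nu=1$ and use
$$2\langle w,R_1Z\rangle\le\langle w,z\rangle+\operatorname{Lip}(\Psi)\|Z\|_{(1)}^2.$$
The same conclusion follows.

Lemma 6 now gives $\zeta\in\Psi(Y)$, and (H$_1$) gives $\Gamma=B(Y)$. For two solutions, [9, Thm. 4.2.5] gives the same inequality with $z=Z$ and no error term. This proves uniqueness. ∎

## 7. Proof of Theorem 4

**The space.** Let $T=1$ and use one Brownian motion $W$. For a small $\varepsilon>0$ put
$$a_k=\varepsilon^{k+3},\qquad n_k=a_{k+1}^{3/2},\qquad\tau_k=2^{-k},\qquad I_k=(\tau_k,2\tau_k].$$
Let $E=\{b_k,c_k:k\ge1\}$, with $\mu(b_k)=2^{-k}$ and $\mu(c_k)=2^{-k}a_k$. Define
$$Lf(b_k)=a_k\big(f(c_k)-f(b_k)\big),\qquad Lf(c_k)=f(b_k)-f(c_k).$$
This is a bounded symmetric Markov generator, so $\|\cdot\|_{(1)}$ is equivalent to $|\cdot|_2$. Let $x(b_k)=1$ and $x(c_k)=0$.

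**One block.** Put $M_k(t)=n_k\int_0^t1_{I_k}\,dW$ and solve
$$C_k'=\Psi(1+M_k-a_kC_k)-\Psi(C_k),\qquad C_k(0)=0 .$$
The right side is continuous and nonincreasing in $C_k$. So there is a unique adapted solution, and $0\le C_k\le\sup|M_k|^{1/2}$. Since $C_k'\ge0$ whenever $C_k\le1$, the function $C_k$ never falls below $a_k$ after reaching it.

Let $A_k=\{C_k(2\tau_k)\ge a_k\}$ and $s_k=a_k^2/n_k=\varepsilon^{k/2}$. Outside $A_k$ we have $C_k<a_k$ throughout $I_k$, and the equation gives
$$\int_0^{\tau_k}\sqrt{(W_{\tau_k+t}-W_{\tau_k}-s_k)^+}\,dt<\sqrt{s_k}.$$
The Brownian increment then spends time less than $s_k^{1/4}$ above $2\sqrt{s_k}$. So it either spends time less than $2s_k^{1/4}$ above $0$, or spends time more than $s_k^{1/4}$ in $(0,2\sqrt{s_k}]$. The expected time in that interval is at most $2\sqrt{s_k}$. The arcsine law and Markov's inequality give
$$\mathbb P(A_k^c)\le\big(2s_k^{1/4}/\tau_k\big)^{1/2}+2s_k^{1/4}.$$
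For small $\varepsilon$ these bounds sum to less than $1$. Hence $\mathbb P(\bigcap_kA_k)>0$.

**The noise.** The event $\Omega_k=\bigcap_{j>k}A_j$ is known at time $\tau_k$. Define
$$B(t,u)(c_k)=0,\qquad B(t,u)(b_k)=1_{I_k}(t)\,1_{\Omega_k}\sqrt{a_{k+1}}\,\min\big(a_{k+1},|u(c_{k+1})|\big).$$
This map is progressive and bounded, and $B(t,0)=0$. Since $\mu(b_k)a_{k+1}=2\mu(c_{k+1})$, we have $|B(t,u)-B(t,v)|_2^2\le2|u-v|_2^2$. So (H$_1$) holds.

**Two solutions.** The constant process $x$ is a solution, because $\Psi(x)=0$ and $B(t,x)=0$. Define a second process by
$$X(c_k)=1_{\Omega_k}C_k,\qquad X(b_k)=1+1_{\Omega_k}(M_k-a_kC_k).$$
It is adapted, because $M_k=C_k=0$ up to time $\tau_k$. It is bounded by $C(1+\sup|W|)$ and is continuous in $L^2$.

On $\Omega_k=A_{k+1}\cap\Omega_{k+1}$ we have $X(c_{k+1})\ge a_{k+1}$ throughout $I_k$. Therefore $B(t,X)(b_k)=n_k1_{I_k}1_{\Omega_k}$, and $X$ solves (1). It differs from $x$ on $\bigcap_kA_k$, which has positive probability. ∎
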